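\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}

\title{A short proof of the local-global principle for isogenies of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Anni's theorem on elliptic curves over a number field which have an $\ell$-isogeny modulo almost every prime, but none over the field itself. It rests on the remark that the projective mod $\ell$ Galois image of such a curve has order dividing $\ell-1$. We need no classification of the subgroups of $\PGL_2(\F_\ell)$, and one estimate replaces the genus formulae used previously.
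\end{abstract}

\section{Introduction}

An isogeny of prime degree $\ell$ from an elliptic curve $E$ over a number field $K$ gives an $\ell$-isogeny from almost every reduction of $E$. How often does the converse fail?

The corresponding question for torsion points was answered by Katz \cite{katz}. For isogenies it was raised by Sutherland \cite{suth}, who found that over $\Q$ the converse fails only for $\ell=7$ and $j(E)=2268945/128$. Anni \cite{anni} then treated all number fields. We keep his convention that $j(E)\notin\{0,1728\}$ throughout.

\begin{dfn}
The pair $(\ell,j(E))$ is \emph{exceptional} for $K$ if $E$ has no $\ell$-isogeny over $K$, although its reduction has an $\ell$-isogeny over the residue field for a set of primes of $K$ of density one.
\end{dfn}

Our aim is a simpler proof of the main result of \cite{anni}:

\begin{main}[Anni]
Let $d$ and $\Delta$ be the degree and the discriminant of the number field $K$, and put $\ell_K=\max\{|\Delta|,6d+1\}$. The exceptional pairs $(\ell,j(E))$ for $K$ have the following properties.
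\begin{enumerate}[$(1)$]
\item All of them satisfy $\ell\leq\ell_K$.
\item Only finitely many have $\ell>7$.
\item If $\sqrt{-7}\in K$, none has $\ell=7$. Otherwise, infinitely many have $\ell=7$ if and only if the Elkies--Sutherland curve
\[E':\ y^2=x^3-1715x+33614\]
has positive rank over $K$.
\item None has $\ell=2$ or $\ell=3$.
\item If $\sqrt5\notin K$, none has $\ell=5$. If $\sqrt5\in K$, infinitely many do.
\end{enumerate}
\end{main}

The case $\sqrt{-7}\in K$ of $(3)$ is omitted from the statement in \cite{anni}, but is set apart in its proof \cite[Section 5.3]{anni}. It has to be set apart: $E'$ has positive rank over $\Q(i)$ by \cite[Section 3]{suth}, hence also over $\Q(i,\sqrt{-7})$.

The existing arguments begin by listing the possible projective Galois images $H$, by means of Dickson's classification \cite{suth,anni,bc}. Statement $(1)$ is then obtained from Serre's description of inertia at $\ell$ \cite{serre}, together with bounds on the degree needed to reach semistable reduction; see also \cite[Section 2.3]{etro} for this method. Statement $(2)$ is obtained from the genus formulae of \cite{mazur,coha} for four families of modular curves. For $(5)$, Anni studies the Galois action on the cusps of $X(5)$, while Banwait and Cremona \cite{bc} compute an explicit parametrization.

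Our strategy is never to make the list. Sutherland counts the orbits on $\PP^1(\F_\ell)$ of each cyclic subgroup of $H$. The same count for $H$ itself shows at once that
\[|H|\ \text{ divides }\ \ell-1,\]
a fact which is visible a posteriori in the lists of \cite{suth,bc}. This gives $(4)$, determines $H$ for $\ell=5,7$, and reduces $(2)$ to a single Riemann--Hurwitz estimate. A second count shows that, if $\ell\nmid\Delta$, an inertia group at $\ell$ has a subgroup of index $2$ acting on $E[\ell]$ by scalars. For $\ell>7$ this is ruled out by the Weil pairing and the constant term of the division polynomial. We thus get $(1)$ in the sharper form $\ell\mid 7\Delta$.

No result of \cite{suth,anni,bc} is assumed in the proof. Besides the basic theory of elliptic and modular curves, including the equation of $X_0(49)$, we use the theorems of Chebotarev, Mordell--Weil and Faltings, and Hilbert's irreducibility theorem.

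Section~\ref{sec:groups} contains the two counts and statement $(4)$ (Proposition~\ref{small}). Statement $(1)$ is proved in Section~\ref{sec:bounds} (Corollary~\ref{bound}). Statements $(2)$, $(5)$ and $(3)$ are proved in Section~\ref{sec:finite} (Theorem~\ref{fin}, Propositions~\ref{five} and~\ref{seven}). Section~\ref{sec:cm}, which is not part of the proof, compares our bound with an intermediate one stated in \cite{anni}.

\section{Galois images of exceptional pairs}\label{sec:groups}

The Galois action on the $\ell+1$ lines of $E[\ell]$ gives a homomorphism
\[\rho\colon\Gal(\overline K/K)\to\PGL_2(\F_\ell),\]
whose image we denote by $H_E$. Curves with the same $j$-invariant, different from $0$ and $1728$, are quadratic twists of each other. Hence, up to conjugation, $\rho$ depends only on $j(E)$. This holds over any field of characteristic $0$.

For odd $\ell$, let $\delta\colon\PGL_2(\F_\ell)\to\{\pm1\}$ be the Legendre symbol of the determinant, let $\Gamma=\PSL_2(\F_\ell)$ be its kernel, and put $\ell^*=\left(\frac{-1}{\ell}\right)\ell$. By the Weil pairing, the determinant of the action on $E[\ell]$ is the cyclotomic character, so
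\begin{equation}\label{weil}
\sigma(\sqrt{\ell^*})=\delta(\rho(\sigma))\,\sqrt{\ell^*}\qquad\text{for all }\sigma\in\Gal(\overline K/K).
\end{equation}

As in \cite{bc}, a subgroup $H\subseteq\PGL_2(\F_\ell)$ is called \emph{Hasse} if each of its elements fixes a point of $\PP^1(\F_\ell)$, but no point is fixed by all of $H$. We recall Sutherland's criterion: \emph{the pair $(\ell,j(E))$ is exceptional if and only if $H_E$ is Hasse.} Indeed, $E$ has an $\ell$-isogeny over $K$ exactly when $H_E$ fixes a line. Its reduction at a good prime not dividing $\ell$ has one exactly when Frobenius fixes a line. By Chebotarev's theorem, each element of $H_E$ is a Frobenius for a set of primes of positive density, and the criterion follows.

The first half of the next proof is taken from \cite[Lemma 1]{suth}.

\begin{lem}\label{order}
Let $H$ be Hasse. Then every element $h\neq1$ of $H$ has exactly two fixed points in $\PP^1(\F_\ell)$, and $H$ is a non-cyclic group of order dividing $\ell-1$.
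\end{lem}

\begin{proof}
The number of orbits of $H$ is the average number of fixed points of its elements. This average exceeds $1$, so $H$ is not transitive. An element $h\ne1$ has at most two fixed points. If it had only one, it would be conjugate to a translation, with orbits of sizes $1$ and $\ell$. The intransitive group $H$ would then have the same orbits, and so would fix a point. Therefore $h$ has two fixed points.

The number of orbits is now
\[\frac{(\ell+1)+2(|H|-1)}{|H|}=2+\frac{\ell-1}{|H|},\]
so $|H|$ divides $\ell-1$. Finally, $H$ is not cyclic, since it would fix the fixed points of a generator.
\end{proof}

The next statement also follows from Sutherland's classification. We prove it directly, by the classical count of poles used for finite groups of rotations.

\begin{lem}\label{invol}
Let $H$ be Hasse, with $\ell$ odd. Every $h\in H$ with $\delta(h)=-1$ has order $2$.
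\end{lem}

\begin{proof}
By Lemma~\ref{order} we may assume that $h(z)=\alpha z$. As $\alpha$ is not a square, $h$ has even order. Suppose that this order is at least $4$.

We claim that $0$ and $\infty$ lie in different orbits of $H$. Suppose that $g(0)=\infty$ with $g\in H$. Then $h$ and $ghg^{-1}$ both fix $\infty$, so their commutator is a translation, which is trivial by Lemma~\ref{order}. Thus $h$ preserves the fixed set $\{\infty,g(\infty)\}$ of $ghg^{-1}$, which forces $g(\infty)=0$. Hence $g(z)=a/z$ and $hg(z)=\alpha a/z$ for some $a\in\F_\ell^*$. One of $a$ and $\alpha a$ is not a square, so one of these two maps has no fixed point. This proves the claim.

Count in two ways the pairs $(g,z)$ with $1\neq g\in H$ and $g(z)=z$, and divide by $|H|$. We get
\[2-\frac{2}{|H|}=\sum_{z}\left(1-\frac1{|\Stab_H(z)|}\right),\]
where $z$ runs over representatives of the orbits. The terms for $0$ and $\infty$ are each at least $3/4$, and any other non-zero term is at least $1/2$. The sum is less than $2$, so there is no other non-zero term. Hence
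\[\frac2{|H|}=\frac1{|\Stab_H(0)|}+\frac1{|\Stab_H(\infty)|}.\]
Both stabilizers must then equal $H$, a contradiction.
\end{proof}

We shall use three subgroups of $\PGL_2(\F_\ell)$:
\begin{align*}
T&=\{z\mapsto az : a\in\F_\ell^*\},\\
N&=\{z\mapsto az,\ z\mapsto a/z : a\in\F_\ell^*\},\\
D&=\{z\mapsto az,\ z\mapsto a/z : a\in(\F_\ell^*)^2\}.
\end{align*}
For $\ell\geq5$ the group $D$ is Hasse. Indeed, $z\mapsto a/z$ fixes $\pm\sqrt a$, while for $a\ne1$ the map $z\mapsto az$ fixes exactly $0$ and $\infty$, which $z\mapsto 1/z$ exchanges.

\begin{prop}\label{small}
Let $(\ell,j(E))$ be exceptional for $K$. Then $\ell\geq5$. If $\ell=5$, then $\sqrt5\in K$. If $\ell=7$, then $H_E$ is conjugate to $D$ and $\sqrt{-7}\notin K$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{order}. A non-cyclic group has order at least $4$, so $\ell\geq5$.

If $\ell=5$, then $H_E$ is a Klein four-group. Its non-trivial elements have two fixed points, so they are conjugate to $z\mapsto-z$. As $-1$ is a square modulo $5$, the character $\delta$ is trivial on $H_E$, and $\sqrt5\in K$ by \eqref{weil}.

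If $\ell=7$, then $H_E\cong S_3$. We may assume that its normal subgroup of order $3$ fixes $0$ and $\infty$, so that this subgroup is $T\cap D$. The three involutions preserve $\{0,\infty\}$, and they exchange these points because $H_E$ has no fixed point. So each is of the form $z\mapsto a/z$, and $a$ is a square because the involution has a fixed point. Thus $H_E=D$. These involutions have $\delta=\left(\frac{-a}{7}\right)=-1$, so $\sqrt{-7}\notin K$.
\end{proof}

\section{Bounding the prime}\label{sec:bounds}

\subsection{Scalar action of inertia}

The following elementary lemma takes the place of the results of \cite[Section 1]{serre}.

\begin{lem}\label{scalar}
Let $M$ be a field of characteristic $0$, complete for a valuation $v$ with $v(M^*)=\Z$, whose residue field is algebraically closed of odd characteristic $\ell$. Let $A/M$ be a Tate curve or an elliptic curve with good reduction. If $\Gal(\overline M/M)$ acts on $A[\ell]$ by scalars, then $\ell\leq v(\ell)+1$.
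\end{lem}

\begin{proof}
Suppose first that $A[\ell]$ has a non-zero quotient with trivial Galois action. Then all the scalars are $1$. By the Weil pairing $M$ contains a primitive $\ell$th root of unity $\zeta$, and
\[v(\ell)=(\ell-1)\,v(1-\zeta)\geq\ell-1.\]
This covers the Tate curve, for which $A[\ell]/\mu_\ell\cong\Z/\ell\Z$. It also covers good reduction when the reduction map is non-zero on $A[\ell]$, since the Galois group acts trivially on the residue field.

In the remaining case, take an integral Weierstrass equation with good reduction. Every non-zero $P\in A[\ell]$ reduces to the origin, so $v(x(P))<0$. The division polynomial
\[\psi_\ell(x)=\ell\prod_{P\in(A[\ell]\setminus\{0\})/\pm1}\bigl(x-x(P)\bigr)\]
has integral coefficients \cite[Exercise 3.7]{aec}. For each line $C\subset A[\ell]$, let $x_C$ be the product of the $x(P)$ for $P\in(C\setminus\{0\})/\pm1$. Since $C$ is Galois stable, $x_C$ lies in $M$, and so $v(x_C)\leq-1$. There are $\ell+1$ lines, whence
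\[0\leq v(\psi_\ell(0))=v(\ell)+\sum_C v(x_C)\leq v(\ell)-(\ell+1).\qedhere\]
\end{proof}

\subsection{Proof of the bound}

\begin{thm}\label{local}
Let $(\ell,j(E))$ be exceptional for $K$. If a prime $\lambda$ of $K$ above $\ell$ has odd ramification index $e$, then $\ell\leq6e+1$.
\end{thm}

\begin{proof}
We know that $\ell\geq5$. Let $F$ be the completion of the maximal unramified extension of $K_\lambda$, and let $\pi$ be a uniformizer. Recall that, for $n$ prime to $\ell$, every unit of $F$ is an $n$th power, and the only extension of $F$ of degree $n$ is the cyclic extension $F(\pi^{1/n})$.

The image of $\Gal(\overline F/F)$ in $H_E$ has order prime to $\ell$ by Lemma~\ref{order}, so it is cyclic. As $e$ is odd, $\ell^*$ is not a square in $F$, so a generator has $\delta=-1$ by \eqref{weil}. By Lemma~\ref{invol} the image has order $2$. Therefore $\rho$ becomes trivial over $F(\pi^{1/2})$, and hence over $M=F(\pi^{1/6})$. The normalized valuation of $M$ satisfies $v(\ell)=6e$.

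It now suffices to find a Tate curve, or a curve with good reduction, $A/M$ with invariant $j=j(E)$. Being a quadratic twist of $E$ over $M$, it will have scalar Galois action on $A[\ell]$, and Lemma~\ref{scalar} will give $\ell\le 6e+1$.

If $v(j)<0$, take the Tate curve with invariant $j$ \cite[V.5]{adv}. Suppose that $v(j)\ge0$. Every element of $F$ is a sixth power in $M$, so there are integral $a,b\in M$ with $a^3=j/1728$ and $b^2=j/1728-1$. The curve
\[A:\ y^2=x^3-3ax+2b\]
has discriminant $1728(a^3-b^2)=1728$, a unit, and invariant $1728a^3=j$.
\end{proof}

\begin{cor}\label{bound}
Let $(\ell,j(E))$ be exceptional for $K$. Then $\ell$ divides $7\Delta$, and in particular $\ell\leq\max\{|\Delta|,7\}\leq\ell_K$. If $d$ is odd, then also $\ell\leq6d+1$.
\end{cor}

\begin{proof}
If $\ell\nmid\Delta$, then Theorem~\ref{local} with $e=1$ gives $\ell\leq7$. Proposition~\ref{small} leaves only $\ell=7$, because $\sqrt5\in K$ implies $5\mid\Delta$. If $d$ is odd, then some prime above $\ell$ has odd ramification index $e\leq d$, and the theorem applies again.
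\end{proof}

\section{The number of exceptional pairs}\label{sec:finite}

Let $\ell\geq5$. Let $X/\Q$ be the smooth projective modular curve classifying elliptic curves together with a basis of their $\ell$-torsion up to scalars. The group $\PGL_2(\F_\ell)$ acts on $X$ over $\Q$, with quotient the $j$-line. For a subgroup $H$ we write $X_H=X/H$. We use the following standard facts, see \cite[IV.3 and VI.3]{dr}.

\begin{enumerate}[(a)]
\item For $E/K$ with $j(E)\neq0,1728$, the fibre of $X$ above $j(E)$ is the Galois set of bases of $E[\ell]$ up to scalars. Thus its points have degree $|H_E|$ over $K$, and $j(E)$ lifts to $X_H(K)$ if and only if $H_E$ is conjugate to a subgroup of $H$.
\item The field of constants of $X$ is $\Q(\sqrt{\ell^*})$, on which $\PGL_2(\F_\ell)$ acts through $\delta$. Each of the two geometric components $Y$ of $X$ is, over $\C$, the classical curve $X(\ell)$. It is a Galois cover of the $j$-line with group $\Gamma$, branched over $1728$, $0$, $\infty$ with indices $2$, $3$, $\ell$.
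\end{enumerate}

The geometric components of $X_H$ are therefore the curves $Y/(H\cap\Gamma)$, and there is only one if $H\not\subseteq\Gamma$. Since $|\Gamma|=\ell(\ell^2-1)/2$, the Riemann--Hurwitz formula gives
\begin{equation}\label{genus}
2g(Y)-2=|\Gamma|\left(1-\frac12-\frac13-\frac1\ell\right)=\frac{(\ell^2-1)(\ell-6)}{12}.
\end{equation}
In particular, $Y$ has genus $0$ for $\ell=5$ and genus $3$ for $\ell=7$. By Faltings' theorem \cite{falt}, $X_H(K)$ is finite whenever the geometric components of $X_H$ have genus at least $2$.

\subsection{The case $\ell\geq11$}

\begin{thm}\label{fin}
Only finitely many exceptional pairs for $K$ have $\ell\geq11$.
\end{thm}

\begin{proof}
By Corollary~\ref{bound} only finitely many primes $\ell$ occur, and for each there are finitely many Hasse groups $H$. By (a), it suffices to show that $Y/H^+$ has genus $g\geq2$, where $H^+=H\cap\Gamma$.

We claim that an element $h\neq1$ of $H^+$ fixes at most $(\ell-1)/2$ points of $Y$. Suppose that it fixes $y$. The stabilizer of $y$ in $\Gamma$ has prime order $2$, $3$ or $\ell$, so it equals $\langle h\rangle$, and the order of $h$ determines the fibre containing $y$. Every fixed point of $h$ is thus of the form $\gamma y$, with $\gamma\in\Gamma$ normalizing $\langle h\rangle$. Such a $\gamma$ preserves the pair of points of $\PP^1(\F_\ell)$ fixed by $h$, which leaves at most $|N\cap\Gamma|=\ell-1$ possibilities. As $\gamma$ and $\gamma h$ give the same point, the claim follows.

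By Lemma~\ref{order} there are at most $\ell-2$ such elements $h$. Write $Y^h$ for the fixed set of $h$. The Riemann--Hurwitz formula for $Y\to Y/H^+$ and \eqref{genus} give
\begin{align*}
|H^+|\,(2g-2)&=2g(Y)-2-\sum_{1\neq h\in H^+}|Y^h|\\
&\geq\frac{(\ell^2-1)(\ell-6)}{12}-\frac{(\ell-2)(\ell-1)}{2}
=\frac{(\ell-1)(\ell^2-11\ell+6)}{12}.
\end{align*}
This is positive for $\ell\geq11$.
\end{proof}

\subsection{The case $\ell=5$}

By Proposition~\ref{small}, only fields containing $\sqrt5$ remain to be considered. Like Banwait and Cremona \cite[Section 3]{bc} we use the curve $X_N=X_{\mathrm{split}}(5)$, but we need no equation for its $j$-map.

\begin{prop}\label{five}
If $\sqrt5\in K$, then infinitely many exceptional pairs for $K$ have $\ell=5$.
\end{prop}

\begin{proof}
The curve $X_N$ is geometrically connected of genus $0$. It has degree $120/8=15$ over the $j$-line, so it carries a rational divisor of odd degree. Hence $X_N\cong\PP^1$ over $\Q$.

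The component $Y$ is defined over $K$ and covers $X_N$ with degree $|N\cap\Gamma|=4$. By Hilbert's irreducibility theorem, infinitely many points of $X_N(K)$ lie under a point of $Y$ of degree $4$ over $K$. They give infinitely many invariants $j(E)\in K\setminus\{0,1728\}$. For each of these, (a) shows that $H_E$ has order $4$ and, after conjugation, lies in $N$. It also lies in $\Gamma$, by \eqref{weil}. As $-1$ is a square modulo $5$, we conclude that $H_E=N\cap\Gamma=D$, which is Hasse.
\end{proof}

\subsection{The case $\ell=7$}

The next lemma is due to Elkies and Sutherland, as are the use of a twist of $X_0(49)$ and the role of its $2$-torsion points \cite[Section 3]{suth}. We include a proof which needs only the standard description of $X_0(49)$ \cite[curve 49A1]{crem}. With the cusp $\infty$ as origin, it is the elliptic curve
\[B:\ y^2=x^3-35x-98=(x-7)(x^2+7x+14),\]
and its only other rational point, $R=(7,0)$, is the cusp $0$.

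\begin{lem}\label{model}
For $\ell=7$, the curve $X_D$ is isomorphic to $E'$ over $\Q$.
\end{lem}

\begin{proof}
The curve $X_T$ classifies elliptic curves $E$ with an ordered pair of distinct lines $C_1,C_2\subset E[7]$. Forming the cyclic isogeny $E/C_1\to E\to E/C_2$ identifies $X_T$ with $B$, and exchanging the lines becomes the Fricke involution $w$. This involution exchanges the two rational cusps and has a fixed point, the image of $\tau=i/7$. Hence $w(P)=R-P$.

Put $L=\Q(\sqrt{-7})$. By (b), $X_{T\cap\Gamma}$ is the base change $B_L$. The group $D$ is generated by $T\cap\Gamma$ and $z\mapsto1/z$, and this last map exchanges the lines and has $\delta=-1$. So $X_D$ is the quotient of $B_L$ by the semilinear involution $P\mapsto R-\overline P$, where the bar denotes the conjugation of $L/\Q$.

The roots of $x^2+7x+14$ give conjugate points $Q,\overline Q\in B(L)$ of order $2$, with $Q+\overline Q=R$. In the coordinate $P'=P-Q$, the involution becomes $P'\mapsto-\overline{P'}$. Thus $X_D$ is the quadratic twist of $B$ by $-7$, namely
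\[y^2=x^3-35\cdot7^2x+98\cdot7^3.\]
This is $E'$.
\end{proof}

By Proposition~\ref{small}, only fields not containing $\sqrt{-7}$ remain to be considered.

\begin{prop}\label{seven}
Suppose that $\sqrt{-7}\notin K$. Then infinitely many exceptional pairs for $K$ have $\ell=7$ if and only if $E'$ has positive rank over $K$.
\end{prop}

\begin{proof}
If the rank is zero, then $X_D(K)$ is finite by Lemma~\ref{model} and the Mordell--Weil theorem. By Proposition~\ref{small} and (a), every exceptional pair with $\ell=7$ comes from this set.

If the rank is positive, then $X_D(K)$ gives infinitely many invariants $j(E)\in K\setminus\{0,1728\}$ with $H_E\subseteq D\cong S_3$, up to conjugation. By \eqref{weil}, $H_E$ is not contained in $\Gamma$. So either $H_E=D$, and the pair is exceptional, or $H_E$ is one of the three subgroups $S\subset D$ of order $2$. These satisfy $S\cap\Gamma=\{1\}$, so $X_S$ has genus $3$ and $X_S(K)$ is finite. The second alternative therefore accounts for only finitely many invariants.
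\end{proof}

All five statements of the Main Theorem are now proved.

\section{A remark on complex multiplication}\label{sec:cm}

In \cite{anni}, statement $(1)$ is deduced from Theorem 4.3 of that paper, which asserts that $\ell\leq6d+1$ whenever $\sqrt{\ell^*}\notin K$. Corollary~\ref{bound} recovers this bound for odd $d$. For even $d$ it can fail, because $K(\sqrt{\ell^*})/K$ may be unramified above $\ell$. This is shown by the curves with complex multiplication studied by Vogt \cite{vogt}, of which we recall one instance.

Let $E/\Q$ have complex multiplication by the ring of integers of $\Q(\sqrt{-7})$, so that $j(E)=-3375$. Let $\ell\equiv3\bmod4$ be split in $\Q(\sqrt{-7})$, and take the two eigenlines of $\sqrt{-7}$ in $E[\ell]$ as $0$ and $\infty$. For $\ell$ large, the projective image over $\Q$ is $N$ \cite[Section 4.5]{serre}, and $\sigma$ exchanges $0$ and $\infty$ exactly when it moves $\sqrt{-7}$. Over $K=\Q(\sqrt{7\ell})$ this happens exactly when $\sigma$ moves $\sqrt{-\ell}$, that is, when $\delta(\rho(\sigma))=-1$. So the image over $K$ lies in $D$. It has index at most $2$ in $N$, so it equals $D$.

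Thus arbitrarily large primes $\ell$ are exceptional for quadratic fields not containing $\sqrt{\ell^*}$. These primes divide $\Delta$, in agreement with the Main Theorem.

\end{document}
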